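\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{The period spectrum of a M\"obius map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi(x)$ be the length of the period of the continued fraction of a
quadratic irrational $x$. We prove that for an integral M\"obius map $M$
the set of limit points of $\pi(Mx)/\pi(x)$ is a computable finite union
of closed intervals with rational endpoints. In 1993 Mend\`es France
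posed the problem of showing that this set is a single interval. We show
that it is not an interval for $Mx=92237x$, nor for $Mx=px$ for almost
all primes $p$. It is an interval for all large determinants whose prime
factors belong to a fixed finite set.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $x$ be a real quadratic irrational and let $\pi(x)$ be the length of
the shortest period of its continued fraction. Let
$M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be a
nonsingular integer matrix, acting by $Mx=(ax+b)/(cx+d)$. The
\emph{period spectrum} $\Spec(M)$ is the set of all limits
\[
\lim_{j\to\infty}\frac{\pi(Mx_j)}{\pi(x_j)},\qquad\text{where }
\pi(x_j)\to\infty .
\]
We may assume that the entries of $M$ are coprime. Since $\pi$ is
invariant under $GL_2(\Z)$, the Smith normal form shows that both the set
of ratios $\pi(Mx)/\pi(x)$ and $\Spec(M)$ then depend only on
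$N=|\det M|$. We write $\Spec(N)$ for the spectrum, and one can always
think of the map $x\mapsto Nx$.

The ratios are bounded, and the size of the largest ones has been studied
by Cohen~\cite{Co}, Cusick~\cite{Cu} and, more recently, \v{R}ada and
Starosta~\cite{RS}. If $R(N)$ is the largest point of $\Spec(N)$, then
the smallest one is $1/R(N)$. We are concerned with the points in
between. One of the problems in the list of Mend\`es France~\cite{MF93}
asks, in our notation, for a proof that
\[
\Spec(N)=[1/R(N),\,R(N)],\tag{$\dag$}
\]
and for an extension to several maps. (Another problem of that list, on
the periods of the powers $x^n$, was solved by Corvaja and
Zannier~\cite{CZ}.) We show that $(\dag)$ is false in general.

\begin{theor}\label{A}
The following hold:
\begin{enumerate}
\item Let $p=92237$. Then $1$ and $p$ belong to $\Spec(p)$, but there is
no quadratic irrational $x$ with $300<\pi(px)/\pi(x)<307$.
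\item For every $K$, the primes $p$ for which $\Spec(p)$ has at least $K$
connected components have density $1$ in the set of all primes.
\end{enumerate}
\end{theor}

The statement that should replace $(\dag)$ holds for any number of maps.
For nonsingular integer matrices $M_1,\dots,M_k$ let
$\Spec(M_1,\dots,M_k)\subseteq\R^k$ be the set of limits, as
$\pi(x)\to\infty$, of the \emph{ratio vectors}
\[
\left(\frac{\pi(M_1x)}{\pi(x)},\dots,\frac{\pi(M_kx)}{\pi(x)}\right).
\]

\begin{theor}\label{B}
The set $\Spec(M_1,\dots,M_k)$ is the closure of the set of all ratio
vectors. It is a finite union of compact convex polytopes with rational
vertices, and these polytopes can be computed from $M_1,\dots,M_k$. In
particular, $\Spec(N)$ is a finite union of closed intervals with
rational endpoints, and one can decide whether $(\dag)$ holds for a
given $N$.
\end{theor}

There are also infinitely many determinants for which these intervals
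merge into one.

\begin{theor}\label{C}
Let $S$ be a finite set of primes. Then $(\dag)$ holds for every
sufficiently large $N$ all of whose prime factors belong to $S$.
\end{theor}

Let us indicate where the gaps come from. A quadratic irrational
determines a lattice in the plane, and its partial quotients correspond
to the minimal vectors of that lattice. The period length is the product
of a regulator and of the density of minimal vectors on a logarithmic
scale. When we pass to a sublattice of prime index $p$, the density
changes by a factor $O(\log p)$. The regulator is multiplied or divided
by a divisor of $p-1$, $p$ or $p+1$, and these divisors are usually too
sparse for a logarithmic factor to fill the space between them.

To prove Theorem~\ref{B} we show that the densities of all sublattices of
a given level are linear in the frequencies of the edges of a finite
graph. Hence they range over a rational polytope. The regulators are
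governed by a single matrix over a finite ring, and we show that this
matrix can be prescribed independently of the point of the polytope.

Several ingredients have a history. The finite-state nature of the action
of $M$ on continued fractions goes back to Raney~\cite{Ra}, and
Proposition~\ref{local} is a version of it for minimal vectors.
Lemma~\ref{log} is a crude analogue of the logarithmic bound of Mend\`es
France~\cite{MF73} for finite continued fractions. Lemma~\ref{units} is a
form of a classical fact about units of quadratic orders. For a
dynamical study of periods under rational M\"obius maps see Aka and
Shapira~\cite{AS}. The method of writing a length as a linear function on
a polytope of block frequencies, and of realizing points of the polytope
by closed walks, was used by Kapovich~\cite{Ka} to show that the
distortion spectrum of a free group automorphism consists of the rational
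points of one interval. Polytopes of the same kind occur as rotation sets
in the work of Ziemian~\cite{Zi}. We prove all the versions that we need.
Apart from classical facts about continued fractions, the only outside
results used are two estimates for shifted primes, which enter only in
part (2) of Theorem~\ref{A}.

\section{Minimal vectors in plane lattices}

\begin{conv}
We write vectors of $\R^2$ as $v=(v',v'')$. By a \emph{lattice} we mean a
lattice $\Lambda\subseteq\R^2$ with no nonzero vector on a coordinate
axis. Its covolume is denoted by $D(\Lambda)$. The \emph{box} of $v$ is
the set of $u\in\R^2$ with $|u'|<|v'|$ and $|u''|<|v''|$. A vector
$v\in\Lambda$ is \emph{minimal} if $v'>0$ and the box of $v$ contains no
nonzero vector of $\Lambda$.
\end{conv}

The following is the classical description of continued fractions by
chains of minimal vectors, due to Voronoi (see \cite[Ch.~X]{Ca} and
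\cite[Ch.~IV]{DF}).

\begin{prop}\label{chain}
The minimal vectors of a lattice $\Lambda$ can be numbered as $v_n$,
$n\in\Z$, so that the following hold:
\begin{enumerate}
\item The numbers $v_n'$ increase from $0$ to $\infty$, the numbers
$|v_n''|$ decrease, and the signs of $v_n''$ alternate.
\item Each pair $(v_n,v_{n-1})$ is a basis of $\Lambda$, and
$v_{n+1}=a_nv_n+v_{n-1}$ for an integer $a_n\ge1$. Thus
\[
\xi_n:=\frac{v_n'}{v_{n-1}'}=[a_{n-1};a_{n-2},\dots],\qquad
\zeta_n:=-\frac{v_{n-1}''}{v_n''}=[a_n;a_{n+1},\dots].
\]
\item If $u\in\Lambda$, $u\ne0$ and $|u'|<v_{n+1}'$, then
$|u''|\ge|v_n''|$.
\end{enumerate}
Every sequence $(a_n)_{n\in\Z}$ of positive integers arises in this way
from some lattice.
\end{prop}

The symbols $v_n,a_n,\xi_n,\zeta_n$ will always refer to the lattice
called $\Lambda$. For $h>0$ put
\[
E_n(h):=\{iv_n+jv_{n-1}: i,j\in\Z,\ |i|,|j|\le h\}.
\]

\begin{lem}\label{area}
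Let $\Lambda$ be a lattice and $D=D(\Lambda)$. Then:
\begin{enumerate}
\item $v_n'|v_{n-1}''|\le D\le2v_n'|v_{n-1}''|$ and
$D/(a_n+2)<v_n'|v_n''|<D/a_n$.
\item If $v\in\Lambda$ is primitive, $v'>0$ and $2v'|v''|\le D$, then $v$
is minimal.
\item If $u\in\Lambda$, $|u'|\le\alpha v_n'$ and
$|u''|\le\beta|v_{n-1}''|$, then $u\in E_n(\alpha+\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from
\[
D=v_n'|v_{n-1}''|+v_{n-1}'|v_n''|=v_n'|v_n''|(\zeta_n+1/\xi_n).
\]
In (2), a nonzero $u\in\Lambda$ in the box of $v$ would be linearly
independent of $v$, and would give $D\le|\det(u,v)|<2v'|v''|$. In (3),
both $|\det(u,v_n)|$ and $|\det(u,v_{n-1})|$ are at most
$(\alpha+\beta)v_n'|v_{n-1}''|\le(\alpha+\beta)D$, and Cramer's rule
applies.
\end{proof}

\begin{defn}
The \emph{density} of a lattice $\Lambda$ is
\[
\delta(\Lambda):=\lim_{T\to\infty}\frac1T\,\#\{n: 1\le v_n'<e^T\},
\]
when the limit exists. It does not change under invertible diagonal maps.
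Let $U(\Lambda)$ be the group of matrices
$\eta=\operatorname{diag}(\eta',\eta'')$ with $\eta'>0$ and
$\eta\Lambda=\Lambda$. We call $\Lambda$ \emph{periodic} if
$U(\Lambda)\ne1$.
\end{defn}

The group $U(\Lambda)$ permutes the minimal vectors preserving their
order, so it acts faithfully by shifts $v_n\mapsto v_{n+\ell}$. If such a
shift occurs, then $\ell$ is a period of $(a_n)$. Conversely, if $\ell$
is a period, then by Proposition~\ref{chain}(2) the quotients
$v_{n+\ell}'/v_n'$ and $v_{n+\ell}''/v_n''$ do not depend on $n$, and so
the shift by $\ell$ comes from $U(\Lambda)$.

For a periodic lattice we denote the least period of $(a_n)$ by
$\pi(\Lambda)$. The element $\eta$ which shifts by $\pi(\Lambda)$
generates $U(\Lambda)$. We call it \emph{the generator}, and we call
$\rho(\Lambda):=\log\eta'$ the \emph{regulator}. Clearly
\begin{equation}\label{product}
\pi(\Lambda)=\delta(\Lambda)\rho(\Lambda).
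\end{equation}

The \emph{slope} of a basis $e=(e_1,e_2)$ of a lattice is the number
$e_1''/e_2''$. For
$M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we put
$Me:=(ae_1+be_2,\,ce_1+de_2)$.

\begin{lem}\label{slope}
The following hold:
\begin{enumerate}
\item The slope $x$ of any basis $e$ of a periodic lattice $\Lambda$ is a
quadratic irrational with $\pi(x)=\pi(\Lambda)$. Every real quadratic
irrational occurs in this way.
\item If, in addition, $M$ is a nonsingular integer matrix, then $Me$ has
slope $Mx$ and spans a periodic sublattice of index $|\det M|$.
\end{enumerate}
\end{lem}

\begin{proof}
The slopes of all bases of $\Lambda$ are $GL_2(\Z)$-equivalent, and
$(v_{-1},-v_0)$ has slope $\zeta_0=[a_0;a_1,\dots]$. Equivalent numbers
have continued fractions with a common tail, which gives the first
claim. If $x$ is a quadratic irrational with conjugate $\bar x$, take the
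lattice with basis $(\bar x,x),(1,1)$. A unit $\epsilon\ne\pm1$ of the
ring of multipliers of $\Z x+\Z$ gives the nontrivial element
$\operatorname{diag}(\bar\epsilon^{\,2},\epsilon^2)$ of $U(\Lambda)$.
In (2) the sublattice is periodic because $U(\Lambda)$ permutes the
finitely many sublattices of a given index.
\end{proof}

Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers. For an integer
$N\ge1$ put
\[
\theta(N):=2\max\{r:F_r\le N\}.
\]
Thus $\theta(N)=O(\log N)$ as $N\to\infty$.

\begin{lem}\label{log}
Let $N\Lambda\subseteq\Lambda_1\subseteq\Lambda$ be lattices. For every
$n$ there are at most $\theta(N)$ minimal vectors $w$ of $\Lambda_1$ with
$v_n'\le w'<v_{n+1}'$. If $\Lambda$ is periodic, then
\[
1/\theta(N)\le\delta(\Lambda_1)/\delta(\Lambda)\le\theta(N).
\]
\end{lem}

\begin{proof}
For such a vector $w$ we have $|w''|\ge|v_n''|$ by
Proposition~\ref{chain}(3). The vector $Nv_n$ belongs to $\Lambda_1$, so
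it is not in the box of $w$. Hence
\[
v_n'\le w'\le Nv_n'\qquad\text{or}\qquad|v_n''|\le|w''|\le N|v_n''|.
\]
If $t_1<\dots<t_r$ are the first coordinates of consecutive minimal
vectors of $\Lambda_1$, then $t_{i+1}\ge t_i+t_{i-1}$ and so
$t_r\ge F_rt_1$. Therefore the first alternative holds for at most
$\theta(N)/2$ vectors. The absolute values of the second coordinates,
taken in increasing order, satisfy the same inequalities. This proves the
first claim and the upper bound for the ratio of densities. For the lower
bound apply the upper bound to
$N\Lambda_1\subseteq N\Lambda\subseteq\Lambda_1$.
\end{proof}

\begin{exmp}
Let $x=(3+\sqrt{13})/2=[\overline{3}]$, so that
$2x=[\overline{6,1,1,1,1}]$ and $\pi(2x)/\pi(x)=5$. The regulators are
$\log x$ and $\log(18+5\sqrt{13})=3\log x$. Thus the regulator is
multiplied by $3$ and the density by $5/3$.
\end{exmp}

\section{The density polytope}

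\begin{conv}\label{level}
In this section and the next we fix an integer $Q\ge1$. Let $\mathcal L$
be the finite set of groups $L$ with $Q\Z^2\subseteq L\subseteq\Z^2$. Let
$G$ be the image of $GL_2(\Z)$ in $GL_2(\Z/Q\Z)$. It acts on
$\mathcal L$.

A \emph{marking} of a lattice $\Lambda$ is an isomorphism
$\iota:\Lambda\to\Z^2$. For a marked lattice and $L\in\mathcal L$ put
$\Lambda_L:=\iota^{-1}(L)$, and let $c_L(n)$ be the number of minimal
vectors $w$ of $\Lambda_L$ with $v_n'\le w'<v_{n+1}'$. Let $g_n\in G$ be
the matrix with columns $\iota v_n,\iota v_{n-1}$, reduced modulo $Q$.
Then
\[
g_{n+1}=g_nB(a_n),\qquad\text{where }
B(a):=\begin{pmatrix}a&1\\1&0\end{pmatrix}\in G.
\]
For a word $z=z_1\dots z_s$ in positive integers put
$B(z):=B(z_1)\cdots B(z_s)$. Every element of $G$ has this form. Indeed,
$G$ is finite, and the subgroup generated by the $B(a)$ contains the
standard generators
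$T=B(2)B(1)^{-1}=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$
and
$T^{-1}B(1)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

Finally, put $m:=15Q^2+1$. Two positive integers have the same
\emph{type} if they are equal, or if both are at least $m$ and they are
congruent modulo $Q$. There are finitely many types, and $B(a)$ depends
only on the type of $a$.
\end{conv}

\begin{prop}\label{local}
The number $c_L(n)$ is determined by, and is computable from, the group
$L$, the matrix $g_n$ and the types of $a_{n-m},\dots,a_{n+m}$.
\end{prop}

\begin{proof}
Put $H=3Q^2$, so that $m=5H+1$. We refer to $L$, $g_n$ and the listed
types as the data. The data determine $g_{n+1}$. Let $s\in\{n,n+1\}$, and
specify vectors of $E_s(5H)$ by their coordinates in the basis
$(v_s,v_{s-1})$.

A positive rational number with numerator and denominator at most $5H$
has a continued fraction with at most $5H+1$ terms, each at most $5H$.
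Hence the data determine the position of $\xi_s$ and $\zeta_s$ relative
to all such numbers. Since
\[
iv_s+jv_{s-1}=\bigl(v_{s-1}'(i\xi_s+j),\ v_s''(i-j\zeta_s)\bigr),
\]
they determine the signs of $u'$ and of $u''/v_s''$ for all
$u\in E_s(5H)$. Through $g_s$ they also determine which of these vectors
belong to $\Lambda_L$.

If $w\in E_s(H)$, then $|w'|\le2Hv_s'$ and $|w''|\le2H|v_{s-1}''|$. By
Lemma~\ref{area}(3), all vectors of $\Lambda$ in the box of $w$ belong to
$E_s(4H)$. A vector $u$ is in that box if and only if
$(w-u)'(w+u)'>0$ and $(w-u)''(w+u)''>0$. It follows that the data
determine which vectors of $E_s(H)$ are minimal vectors of $\Lambda_L$.

We now divide the vectors $w$ counted by $c_L(n)$ into two classes.

\noindent{\bf Case 1.} Suppose that $w'\le Qv_n'$. By
Lemma~\ref{area}(1), applied to $\Lambda_L$ and to $\Lambda$,
\[
v_n'|w''|\le w'|w''|<D(\Lambda_L)\le Q^2D(\Lambda)\le2Q^2v_n'|v_{n-1}''|.
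\]
So $w\in E_n(Q+2Q^2)\subseteq E_n(H)$ by Lemma~\ref{area}(3). For a
vector $w\in E_n(H)$ the conditions $v_n'\le w'\le Qv_n'$ are sign
conditions on vectors of $E_n(2H)$. The remaining condition
$w'<v_{n+1}'$ follows from them if $a_n\ge Q$, and is one more sign
condition on a vector of $E_n(2H)$ if $a_n<Q$.

\noindent{\bf Case 2.} Suppose that $w'>Qv_n'$. Since $Qv_n\in\Lambda_L$
is not in the box of $w$, we have $|w''|\le Q|v_n''|$. So
$w\in E_{n+1}(1+Q)\subseteq E_{n+1}(H)$. For a vector $w\in E_{n+1}(H)$
the conditions $Qv_n'<w'<v_{n+1}'$ are sign conditions on vectors of
$E_{n+1}(2H)$.

Thus the size of each class can be computed from the data.
\end{proof}

\begin{defn}[The density polytope]
Let $\Gamma$ be the following finite directed graph. A vertex consists of
an element of $G$ and a string of $2m$ types. For every $g\in G$ and all
types $t_{-m},\dots,t_m$ there is an edge $(g;t_{-m},\dots,t_m)$ from
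\[
(g;t_{-m},\dots,t_{m-1})\quad\text{to}\quad
(gB(t_0);t_{-m+1},\dots,t_m).
\]
A marked lattice determines a bi-infinite walk in $\Gamma$, whose $n$-th
edge consists of $g_n$ and the types of $a_{n-m},\dots,a_{n+m}$. By
Proposition~\ref{chain} every bi-infinite walk arises in this way. By
Proposition~\ref{local} each edge has a well-defined \emph{weight}
$(c_L(n))_{L\in\mathcal L}\in\Z^{\mathcal L}$.

The \emph{density polytope} $\mathcal P\subseteq\R^{\mathcal L}$ is the
convex hull of the mean weights of the simple directed cycles of
$\Gamma$. It is a computable polytope with rational vertices. We write
its points as $P=(P_L)_{L\in\mathcal L}$.
\end{defn}

\begin{lem}\label{poly}
The following hold:
\begin{enumerate}
\item The graph $\Gamma$ is strongly connected.
\item Let $\Lambda$ be a marked lattice such that all the densities
$\delta(\Lambda_L)$ exist and are positive. Then
$(\delta(\Lambda_L)/\delta(\Lambda))_{L\in\mathcal L}\in\mathcal P$.
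\item Every $P\in\mathcal P$ has positive coordinates, and $P_{\Z^2}=1$.
The permutations of coordinates induced by $G$ preserve $\mathcal P$.
\item The point $\mathbf 1=(1,\dots,1)$ belongs to $\mathcal P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(g;s)$ and $(h;t)$ be vertices. Let $s^+$ be the second half of
the string $s$ and let $t^-$ be the first half of $t$. Choose a word $z$
with $gB(s^+)B(z)B(t^-)=h$. The string $szt$ describes a walk from the
first vertex to the second.

(2) The vector in question is the limit of the mean weights of the edges
numbered $0,\dots,n-1$ in the walk of $\Lambda$. A finite walk decomposes
into simple cycles and a path of bounded length, so this limit is in
$\mathcal P$.

(3) The mean weight of a cycle is the vector in (2) for a periodic
lattice, which gives the first claim. Composing a marking with a lift of
$h\in G$ replaces every $g_n$ by $hg_n$ and renames $\Lambda_L$ as
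$\Lambda_{hL}$. Hence left multiplication by $h$ is an automorphism of
$\Gamma$ that permutes the coordinates of the weights as required.

(4) By L\'evy's theorem~\cite{Le}, for almost every real $z$ the
denominators $q_n(z)$ of the convergents satisfy
$n^{-1}\log q_n(z)\to\gamma$, where $\gamma>0$ is an absolute constant.
Choose an irrational $x$ such that this holds for $z=Mx$ for all
nonsingular integer matrices $M$. Let $\Lambda$ have the basis
$(y,x),(1,1)$, where $y\ne x$ is irrational, and mark it arbitrarily.
Each $\Lambda_L$ has a basis whose slope is one of these numbers $z$.
After a shift of indices, the first coordinates of its minimal vectors
eventually satisfy the same recurrence as $q_n(z)$. Both sequences are
positive, so their ratio is bounded above and below. Hence
$\delta(\Lambda_L)=1/\gamma$ for every $L$, and (2) applies.
\end{proof}

\section{Realizing points of the density polytope}

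For $g\in G$ and $L\in\mathcal L$ let $O_g(L)$ be the orbit of $L$ under
$\langle g\rangle$. For $P\in\mathcal P$ put
\[
\sigma_g(L,P):=\sum_{L'\in O_g(L)}P_{L'}.
\]
This is a positive linear function of $P$, and
$\sigma_g(L,\mathbf 1)=\#O_g(L)$.

A sublattice of $\Lambda$ may have diagonal symmetries that $\Lambda$
does not have, and these would shorten its period. In the next proof we
exclude them by inserting one very large partial quotient.

\begin{prop}\label{realize}
Let $P\in\mathcal P$ and $g\in G$. There is a sequence of periodic marked
lattices $\Lambda$ along which $\pi(\Lambda)\to\infty$ and
\[
\frac{\pi(\Lambda_L)}{\pi(\Lambda)}\longrightarrow\sigma_g(L,P)
\qquad\text{for every }L\in\mathcal L.
\]
\end{prop}

\begin{proof}
Fix a vertex of $\Gamma$ whose component in $G$ is the identity. Since
$\Gamma$ is strongly connected, there is a sequence of closed walks $W$
at this vertex whose lengths tend to infinity and whose mean weights tend
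to $P$. To obtain them, repeat simple cycles many times in suitable
proportions and join them by paths of bounded length. Given $W$, choose a
word $u$ in positive integers whose types are the central types $t_0$ of
the successive edges of $W$. Then $B(u)=1$.

Fix a word $z$, independent of $W$, with $B(z)B(Q)=g$. Let $b$ be the
largest letter of $uz$, and let $A>Q^2(b+2)$ be a multiple of $Q$. Let
$\Lambda$ be a lattice whose sequence $(a_n)$ repeats the word
\[
a_0\dots a_{\ell-1}=uzA,
\]
and mark it so that $g_0=1$. The letter $A$ occurs once in this word, so
$\pi(\Lambda)=\ell$. The generator $\eta$ of $U(\Lambda)$ takes $v_n$ to
$v_{n+\ell}$. Therefore $\iota\eta\iota^{-1}$ reduces modulo $Q$ to
$g_\ell=g$, and $\eta\Lambda_L=\Lambda_{gL}$.

We claim that $U(\Lambda_L)\subseteq\langle\eta\rangle$ for all $L$. Let
$\beta\in U(\Lambda_L)$, and put $D=D(\Lambda)$ and $w=\beta(Qv_{-1})$.
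Then $w\in\Lambda_L\subseteq\Lambda$. As $|\det\beta|=1$ and $a_{-1}=A$,
Lemma~\ref{area}(1) gives
\[
w'|w''|=Q^2v_{-1}'|v_{-1}''|<Q^2D/A<D/(b+2).
\]
The vector $w$ is a positive multiple of a primitive vector of $\Lambda$,
which satisfies the same inequality. By Lemma~\ref{area}(2) that vector
is some $v_n$, and by Lemma~\ref{area}(1) we have $a_n>b$. Thus
$v_n=\eta^iv_{-1}$ for some $i$, and $v_{-1}$ is an eigenvector of
$\beta\eta^{-i}$. Since $v_{-1}$ is not on an axis, this diagonal matrix
is scalar. Its first entry is positive and its determinant is $\pm1$, so
$\beta=\eta^i$. The claim is proved.

It follows that $U(\Lambda_L)=\langle\eta^d\rangle$, where $d=\#O_g(L)$.
So $\pi(\Lambda_L)$ is the number of minimal vectors $w$ of $\Lambda_L$
with $v_0'\le w'<v_{d\ell}'$. Applying $\eta^{-i}$ to those with
$v_{i\ell}'\le w'<v_{(i+1)\ell}'$, we get
\[
\pi(\Lambda_L)=\sum_{L'\in O_g(L)}\ \sum_{n=0}^{\ell-1}c_{L'}(n).
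\]
For $m\le n<|u|-m$ the $n$-th edge of the walk of $\Lambda$ is the $n$-th
edge of $W$. The number of remaining indices in $[0,\ell)$ is bounded,
and so are the weights. Hence
$\ell^{-1}\sum_{n=0}^{\ell-1}c_{L'}(n)\to P_{L'}$, as required.
\end{proof}

\section{The structure of the period spectrum}

\begin{conv}
Let $M_1,\dots,M_k$ be nonsingular integer matrices. Put
$N_i=|\det M_i|$ and $N=N_1\cdots N_k$, and use the notation of
Convention~\ref{level} with $Q=N^2$.

A \emph{pattern} is a tuple
$\mathbf L=(L_0,\dots,L_k)\in\mathcal L^{k+1}$ for which there is a basis
$e$ of $L_0$ such that $M_ie$ is a basis of $L_i$ for $i=1,\dots,k$. The
span of $M_ie$ depends only on $e$ modulo $NL_0$, so the patterns can be
listed. For a pattern $\mathbf L$ and $g\in G$ put
\[
I(g,\mathbf L):=\left\{\left(\frac{\sigma_g(L_1,P)}{\sigma_g(L_0,P)},
\dots,\frac{\sigma_g(L_k,P)}{\sigma_g(L_0,P)}\right):P\in\mathcal P\right\}.
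\]
\end{conv}

The common denominator is positive on $\mathcal P$. Therefore
$I(g,\mathbf L)$ is the convex hull of the images of the vertices of
$\mathcal P$, and it is a computable polytope with rational vertices. So
the following statement implies Theorem~\ref{B}.

\begin{thm}\label{structure}
Every ratio vector belongs to some $I(g,\mathbf L)$, and
\[
\Spec(M_1,\dots,M_k)=\bigcup_{g,\mathbf L}I(g,\mathbf L).
\]
\end{thm}

\begin{proof}
Let $x$ be a quadratic irrational. By Lemma~\ref{slope} it is the slope
of a basis $e$ of a periodic lattice $\Lambda_0$. Let $\Lambda_i$ be the
span of $M_ie$. Then $\pi(x)=\pi(\Lambda_0)$ and
$\pi(M_ix)=\pi(\Lambda_i)$.

Let $U$ be the abelian group generated by
$U(\Lambda_0),\dots,U(\Lambda_k)$, and put
\[
\Lambda:=\sum_{\beta\in U}\beta\Lambda_0.
\]
For $i\ge1$ and $\beta_i\in U(\Lambda_i)$ we have
$N_i\beta_i\Lambda_0\subseteq\beta_i\Lambda_i=\Lambda_i\subseteq\Lambda_0$.
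Every $\beta\in U$ is a product $\beta_0\beta_1\cdots\beta_k$ with
$\beta_i\in U(\Lambda_i)$, and so $N\beta\Lambda_0\subseteq\Lambda_0$.
Thus $\Lambda_0\subseteq\Lambda\subseteq N^{-1}\Lambda_0$, and $\Lambda$
is a lattice. For all $i$ we have
\[
Q\Lambda\subseteq\Lambda_i\subseteq\Lambda\qquad\text{and}\qquad
U(\Lambda_i)\subseteq U(\Lambda).
\]

Choose a marking $\iota$ of $\Lambda$. The groups $L_i=\iota(\Lambda_i)$
form a pattern $\mathbf L$. Let $g\in G$ be induced by the generator
$\eta$ of $U(\Lambda)$, and let $P\in\mathcal P$ be the point given by
Lemma~\ref{poly}(2). Since $U(\Lambda_i)$ is the stabilizer of
$\Lambda_i$ in $\langle\eta\rangle$, we have
$\rho(\Lambda_i)=\#O_g(L_i)\,\rho(\Lambda)$. Since
$\eta\Lambda_L=\Lambda_{gL}$, we have $P_{gL}=P_L$. Now \eqref{product}
gives
\[
\pi(\Lambda_i)=\#O_g(L_i)\,P_{L_i}\,\pi(\Lambda)
=\sigma_g(L_i,P)\,\pi(\Lambda).
\]
Hence the ratio vector of $x$ is in $I(g,\mathbf L)$. The union of these
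polytopes is closed, so it contains the spectrum.

Conversely, fix $g$, a pattern $\mathbf L$ with its basis $e$, and
$P\in\mathcal P$. For each lattice $\Lambda$ provided by
Proposition~\ref{realize}, let $x$ be the slope of the basis
$\iota^{-1}e$ of $\Lambda_{L_0}$. By Lemma~\ref{slope},
$\pi(x)=\pi(\Lambda_{L_0})\to\infty$ and
\[
\frac{\pi(M_ix)}{\pi(x)}=\frac{\pi(\Lambda_{L_i})}{\pi(\Lambda_{L_0})}
\longrightarrow\frac{\sigma_g(L_i,P)}{\sigma_g(L_0,P)}.
\]
Thus $I(g,\mathbf L)$ is contained in the spectrum.
\end{proof}

From now on $k=1$ and $M_1x=Nx$. A pattern is then a pair
$L_0\supseteq L_1$ in $\mathcal L$ with $L_0/L_1$ cyclic of order $N$.
Let $\mathcal C(N)$ be the set of subgroups $L\subseteq\Z^2$ with
$\Z^2/L$ cyclic of order $N$. The group $GL_2(\Z)$ acts on it
transitively, and its cardinality is
$\psi(N)=N\prod_{q\mid N}(1+1/q)$, where $q$ runs over primes.

\begin{cor}\label{orbits}
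The following hold:
\begin{enumerate}
\item The set $\Spec(N)$ is invariant under $t\mapsto1/t$.
\item If an element of $GL_2(\Z)$ has an orbit of length $d$ on
$\mathcal C(N)$, then $d\in\Spec(N)$. Every divisor of $N$ is such an
orbit length.
\item Every interval $I(g,\mathbf L)$ meets $[1/\psi(N),\psi(N)]$.
\end{enumerate}
\end{cor}

\begin{proof}
The maps $x\mapsto Nx$ and $x\mapsto x/N$ have the same Smith normal form
and hence the same set of ratios. They are mutually inverse, so this set
is invariant under $t\mapsto1/t$, and so is its closure.

By Lemma~\ref{poly}(4) the interval $I(g,\mathbf L)$ contains
$\#O_g(L_1)/\#O_g(L_0)$. With $L_0=\Z^2$ this gives the first claim of
(2). If $d\mid N$, then the orbit of $\Z\binom01+N\Z^2$ under
$\left(\begin{smallmatrix}1&N/d\\0&1\end{smallmatrix}\right)$ has length
$d$.

For (3) lift $g$ to $GL_2(\Z)$. A power of $g$ that fixes $L_0$ permutes
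the $\psi(N)$ subgroups of $L_0$ with cyclic quotient of order $N$. Hence
$\#O_g(L_1)\le\psi(N)\,\#O_g(L_0)$. The same argument for
$L_1\supseteq NL_0$ gives $\#O_g(L_0)\le\psi(N)\,\#O_g(L_1)$.
\end{proof}

\section{Applications to the problem of Mend\`es France}

It remains to prove Theorem~\ref{A} and Theorem~\ref{C}. For a prime $p$
let $\mathcal D(p)$ be the set of positive integers that divide at least
one of $p-1$, $p$, $p+1$.

\begin{lem}\label{units}
Let $\Lambda_1$ be a sublattice of prime index $p$ in a periodic lattice
$\Lambda$. Then $\rho(\Lambda_1)/\rho(\Lambda)$ equals $d$ or $1/d$ for
some $d\in\mathcal D(p)$.
\end{lem}

\begin{proof}
One of the groups $U(\Lambda)$, $U(\Lambda_1)$ contains the other.
Indeed, suppose that some $\alpha\in U(\Lambda)$ does not preserve
$\Lambda_1$. Then $\Lambda=\Lambda_1+\alpha\Lambda_1$, because the index
is prime. Every $\beta\in U(\Lambda_1)$ commutes with $\alpha$, so it
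preserves both summands and belongs to $U(\Lambda)$.

If $U(\Lambda_1)\subseteq U(\Lambda)$, then the ratio of regulators is
the length of the orbit of the line
$\Lambda_1/p\Lambda\subseteq\Lambda/p\Lambda$ under the generator of
$U(\Lambda)$. It divides the order of an element of
$PGL_2(\mathbb F_p)$, and every such order belongs to $\mathcal D(p)$. In
the other case apply this argument to $p\Lambda\subseteq\Lambda_1$.
\end{proof}

Combining \eqref{product} with Lemmas~\ref{slope}, \ref{log}
and~\ref{units}, we obtain:

\begin{cor}\label{gap}
Let $p$ be a prime and let $1\le y<z$. Suppose that no element of
$\mathcal D(p)$ lies strictly between $y$ and $z$. Then for every
quadratic irrational $x$ we have
\[
\frac{\pi(px)}{\pi(x)}\le y\,\theta(p)\qquad\text{or}\qquad
\frac{\pi(px)}{\pi(x)}\ge\frac{z}{\theta(p)}.
\]
\end{cor}

\begin{proof}[Proof of Theorem~\ref{A}]
(1) The number $p=92237$ is prime, and
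\[
p-1=2^2\cdot23059,\qquad p+1=2\cdot3\cdot15373
\]
are factorizations into primes. Thus no element of $\mathcal D(p)$ lies
strictly between $6$ and $15373$. Since $F_{25}=75025$ and
$F_{26}=121393$, we have $\theta(p)=50$. By Corollary~\ref{gap} every
ratio $\pi(px)/\pi(x)$ is at most $300$ or at least $15373/50>307$. By
Corollary~\ref{orbits}(2) both $1$ and $p$ belong to $\Spec(p)$.

(2) We use two known estimates, in which $p$ denotes a prime and the
implied constants are absolute. By Ford's theorems
\cite[Theorems 1 and 6]{Fo}, there is $c>0$ such that for large $X$, for
$100\le y\le\sqrt X$ and $2y\le z\le y^2$, and for either sign,
\[
\#\{p\le X:\ p\pm1\text{ has a divisor in }(y,z]\}
\ll\left(\frac{\log(z/y)}{\log y}\right)^{c}\frac{X}{\log X}.
\]
By Brun's upper bound sieve \cite[Ch.~2]{HR}, for $2\le Y<Z\le\sqrt X$,
\[
\#\{p\le X:\ p-1\text{ has no prime factor in }(Y,Z]\}
\ll\frac{\log Y}{\log Z}\cdot\frac{X}{\log X}.
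\]

Fix $K$, let $X\to\infty$, and for $j=1,\dots,K+1$ put
\[
y_j=\exp\bigl((\log X)^{j/(K+2)}\bigr),\qquad z_j=y_j(\log X)^3.
\]
Then $\log(z_j/y_j)/\log y_j\to0$ for all $j$, and
$\log z_j/\log y_{j+1}\to0$ for $j\le K$. Also $z_{K+1}=X^{o(1)}$.
Therefore all but $o(X/\log X)$ primes $p\le X$ have both of the
following properties:
\begin{itemize}
\item the set $\mathcal D(p)$ misses $(y_j,z_j]$ for $j=1,\dots,K+1$;
\item the number $p-1$ has a prime factor $\ell_j\in(z_j,y_{j+1}]$ for
$j=1,\dots,K$.
\end{itemize}

Let $p$ be such a prime, with $X$ large. Since $\theta(p)=O(\log X)$, the
number $t_j=\sqrt{y_jz_j}$ lies in the open interval
$(y_j\theta(p),z_j/\theta(p))$. By Corollary~\ref{gap},
$t_j\notin\Spec(p)$. On the other hand, $\ell_j$ is odd. If
$\omega\in\mathbb F_p^\times$ has order $\ell_j$, then
$\operatorname{diag}(\omega,\omega^{-1})$ has an orbit of length $\ell_j$
on the lines of $\mathbb F_p^2$, and this matrix lifts to $SL_2(\Z)$. So
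$\ell_j\in\Spec(p)$ by Corollary~\ref{orbits}(2). As
$t_j<\ell_j<t_{j+1}$, the points $\ell_1,\dots,\ell_K$ lie in different
components of $\Spec(p)$.
\end{proof}

For Theorem~\ref{C} we need to know that some of the intervals
$I(g,\mathbf L)$ are long. Let $\tau(N)$ be the number of pairs of
coprime positive integers $(i,j)$ with $4ij\le N$, and put
$\kappa(N):=\tau(N)/\psi(N)$.

\begin{lem}\label{long}
If $\kappa(N)\ge1$, then $[d,\kappa(N)d]\subseteq\Spec(N)$ for every
divisor $d$ of $N$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a marked lattice with $a_n=N$ for all $n$. Then
$v_n'>Nv_{n-1}'$ and $|v_{n-1}''|>N|v_n''|$. For a pair $(i,j)$ counted
by $\tau(N)$ put $w=iv_n+jv_{n-1}$. Since $v_n''$ and $v_{n-1}''$ have
opposite signs,
\[
v_n'<w'<2iv_n'<v_{n+1}'\qquad\text{and}\qquad|w''|<j|v_{n-1}''|.
\]
By Lemma~\ref{area}(1) we get $2w'|w''|<ND(\Lambda)$. The vector $w$ is
primitive, so $\Z w+N\Lambda=\Lambda_L$ for some $L\in\mathcal C(N)$.
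This lattice has covolume $ND(\Lambda)$, and by Lemma~\ref{area}(2) the
vector $w$ is minimal in it. Hence
$\sum_{L\in\mathcal C(N)}c_L(n)\ge\tau(N)$ for every $n$.

By Lemma~\ref{poly}(2) there is $P\in\mathcal P$ with
$\sum_{L\in\mathcal C(N)}P_L\ge\tau(N)$. Averaging it over $G$, as we may
by Lemma~\ref{poly}(3), we obtain $P^*\in\mathcal P$ with
$P^*_L\ge\kappa(N)$ for all $L\in\mathcal C(N)$. By
Corollary~\ref{orbits}(2) there are $g\in G$ and $L\in\mathcal C(N)$ with
$\#O_g(L)=d$. The interval $I(g,(\Z^2,L))$ contains both
$\sigma_g(L,\mathbf 1)=d$ and $\sigma_g(L,P^*)\ge\kappa(N)d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
With $\varphi$ denoting Euler's function, we have
\[
\tau(N)\ge\sum_{i\le\sqrt N/2}\varphi(i)
\left\lfloor\frac{N}{4i^2}\right\rfloor
\ge\frac N8\sum_{i\le\sqrt N/2}\frac{\varphi(i)}{i^2}.
\]
The series $\sum\varphi(i)/i^2$ diverges, so $\tau(N)/N\to\infty$. If all
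prime factors of $N$ belong to $S$, then $\psi(N)/N$ is bounded in terms
of $S$. Hence for all large $N$ of this kind
\[
\kappa(N)\ge\max S\qquad\text{and}\qquad\kappa(N)\ge\psi(N)/N.
\]

The ratio of two consecutive divisors of $N$ is at most $\max S$. So the
intervals of Lemma~\ref{long} cover $[1,\kappa(N)N]$, which contains
$[1,\psi(N)]$. By Corollary~\ref{orbits}(1) the spectrum contains
$[1/\psi(N),\psi(N)]$. By Theorem~\ref{structure} and
Corollary~\ref{orbits}(3) it is a finite union of closed intervals, each
of which meets this one. Therefore $\Spec(N)$ is connected, and $(\dag)$
holds.
\end{proof}

\begin{rem}
The constant $\theta(N)$ is not optimal, and we do not claim that $92237$
is the least determinant for which $(\dag)$ fails. Theorem~\ref{B}
decides $(\dag)$ for each $N$, but we have no closed description of the
set of all $N$ for which it holds.
\end{rem}

\end{document}
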